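\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\QFI}{\mathrm{QFI}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title{Ultimate precision bound of incoherent imaging with arbitrary photon statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best precision with which mutually incoherent point sources can be
imaged through a lossy linear optical system, when the sources may have any
photon statistics. First we bound the imaging problem by a problem with uniform
loss, which we solve exactly for all Fock states. We then prove that, if no mode
is transmitted with probability above $2/5$, the quantum Fisher information of
any number of sources is at most the sum of single-source contributions. The
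bound holds for any point spread function and any set of parameters, in the
presence of Gaussian background light, and for heralded or adaptive protocols.
It is tight. For the separation of two sources it gives $\Delta k^2/(1+2n_B)$
per collected photon, where $\Delta k^2$ is the momentum variance of the point
spread function and $n_B$ is the background occupation. For incoherent light
this replaces the bound of Lupo and Pirandola with the exact optimum. A
restriction on the transmissivity is necessary: the critical value is exactly
$1/2$ for single-photon emitters, and lies in $[2/5,1/2)$ for general statistics.
\end{abstract}

\maketitle

\textit{Introduction.} Quantum estimation theory tells us how well an optical
instrument can resolve an object when every measurement of the light is
allowed~\cite{Helstrom,review}. For two weak thermal sources, Tsang, Nair and Lu
showed that each collected photon carries a Fisher information $\Delta k^2$ about
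the separation $s$, however small $s$ is~\cite{TNL}. Later work treated bright
thermal sources~\cite{NT,LP}, Gaussian states~\cite{Sorelli}, mutually coherent
sources of any statistics~\cite{Karuseichyk}, many incoherent classical
sources~\cite{Tsang19,Bisketzi,LHK}, and thermal sources in background
noise~\cite{Lupo20,Oh}.

Lupo and Pirandola~\cite{LP} obtained a bound for arbitrary states of two
sources. Let $\psi$ be a real, normalized point spread function and $\eta$ the
attenuation, and put
\begin{equation}
\Delta k^2=\int dx\,\psi'(x)^2,\quad
\delta=\int dx\,\psi(x)\psi(x-s),\quad
\gamma=\frac{d\delta}{ds},\quad
\beta=\int dx\,\psi'(x)\psi'(x-s).
\end{equation}
If the symmetric and antisymmetric source modes hold $N_\pm$ mean photons, with
$N_++N_-=2N$, they showed that the quantum Fisher information obeys
\begin{equation}\label{LP}
\QFI_s\le\eta\,(N_+f_++N_-f_-)\le 2\eta N\max\{f_+,f_-\},\qquad
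f_\pm=\Delta k^2\mp\beta+\frac{\eta\gamma^2}{1-\eta(1\pm\delta)} .
\end{equation}
(We absorb their factor of the Rayleigh length into $f_\pm$.) The states that
they found to reach this bound need a fixed phase relation between the sources.

Stars, fluorophores and independently pumped emitters have no such relation.
Their light can still be highly nonclassical. It can be antibunched or
sub-Poissonian, and photons from different emitters can interfere. These features
are used in microscopy~\cite{Schwartz,Monticone}, and Fock states without any
relative phase beat shot noise in interferometry~\cite{HB,PGC}. For incoherent
mixtures of coherent states, convexity limits the information to $\Delta k^2$ per
collected photon (compare Refs.~\cite{Tsang15,NT,Sorelli}), and
Ref.~\cite{Tsang15} also bounds the localization of one single-photon emitter.
For two or more nonclassical incoherent sources, we know of no general bound
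better than Eq.~(\ref{LP}).

In this Letter we determine the optimum over all mutually incoherent states, for
any number of sources and with background light. Below a constant transmissivity,
it equals the information obtained by observing the sources one at a time. Thus
$\Delta k^2$ per photon is the limit for all incoherent light in the far field,
whether classical or not. We also show that this statement fails at higher
transmissivity.

Our figure of merit comes from the quantum Cram\'er-Rao bound
$\Delta\theta\ge 1/\sqrt{\QFI_\theta}$ for unbiased
estimators~\cite{Helstrom,BC}. For a state $\rho=\sum_i p_i|i\rangle\langle i|$
with derivative $\dot\rho$, the quantum Fisher information is
\begin{equation}\label{Q}
Q(\rho,\dot\rho)=2\sum_{p_i+p_j>0}\frac{|\langle i|\dot\rho|j\rangle|^2}{p_i+p_j}
=\sup_{L=L^\dagger}\left\{2\Tr\dot\rho L-\Tr\rho L^2\right\}.
\end{equation}
It is jointly convex, additive on product states, and non-increasing under
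parameter-independent channels.

\textit{The quantum model.} Take $M$ sources with canonical operators
$c_1,\dots,c_M$. A photon from source $k$ reaches the image screen with the
unnormalized wave function $t_k(\theta)\neq0$, a differentiable vector in a
one-photon Hilbert space $\mathcal H$. Its squared norm is the collection
probability. A spectral or polarization wave packet may be included in $t_k$, so
partially distinguishable sources are covered. Let $T$ be the matrix with columns
$t_k$. Then $\|T\|^2$ is the largest transmissivity of any superposition of the
source modes.

We write $a^\dagger(x)$ for the creation operator of $x\in\mathcal H$, and take
inner products to be linear in the second argument. On unnormalized coherent
states $|\alpha)=e^{\sum_k\alpha_kc_k^\dagger}|0\rangle$, the optical system acts
as the channel
\begin{equation}\label{channel}
\Lambda_T\big(|\alpha)(\alpha'|\big)
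=e^{\langle\alpha',(1-T^\dagger T)\alpha\rangle}\,|T\alpha)(T\alpha'| .
\end{equation}
The same formula defines $\Lambda_W$ for any contraction $W$, and it implies
\begin{equation}\label{rules}
\Lambda_W\circ\Lambda_T=\Lambda_{WT},\qquad
\Lambda_W\big([a^\dagger(x),Y]\big)=[a^\dagger(Wx),\Lambda_W(Y)] .
\end{equation}

As in Refs.~\cite{Lupo20,Oh}, background light is modeled as additive Gaussian
noise. Its covariance $B\ge0$ has finite rank and does not depend on $\theta$. At
a given $\theta$ we may restrict $\mathcal H$ to a finite-dimensional space
containing all $t_k$, all $\dot t_k$ and the range of $B$. With $R=B^{1/2}$, the
noise channel is
\begin{equation}
\mathcal N(Y)=\E_\zeta\,D(R\zeta)\,Y\,D(R\zeta)^\dagger ,
\end{equation}
where $D$ is the displacement operator and $\zeta$ is a standard complex Gaussian
vector. A uniform background has $B=n_B$ on this space. The channel $\mathcal N$
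commutes with the map $[a^\dagger(x),\,\cdot\,]$. Differentiating
Eq.~(\ref{channel}), we find that a Fock state $|n\rangle=|n_1,\dots,n_M\rangle$
produces an image $\rho_n$ with
\begin{equation}\label{tangent}
\rho_n=\mathcal N\Lambda_T(|n\rangle\langle n|),\qquad
\dot\rho_n=\sum_k\big[a^\dagger(\dot t_k),\,
\mathcal N\Lambda_T(c_k|n\rangle\langle n|)\big]+\hc
\end{equation}

A protocol consists of finitely many frames. The observer stores all the received
light in a quantum memory. Between frames the observer may apply any
parameter-independent operation, and may prepare the sources in a state correlated
with the memory. We call the sources \textit{mutually incoherent} if, in each
frame, the joint state is invariant under independent phase rotations of the
$c_k$. Equivalently, it has the form
\begin{equation}\label{incoherent}
\sum_n|n\rangle\langle n|\otimes\omega_n ,
\end{equation}
with $\omega_n\ge0$ acting on the memory. The distribution $\Tr\omega_n$ is
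arbitrary. It may be correlated between sources, heralded, or chosen adaptively.
We denote by $N_k<\infty$ the mean number of photons that source $k$ emits during
the whole protocol.

The images $t_k$ overlap, which makes $\rho_n$ hard to diagonalize. We therefore
compare it with a simpler model. Fix $\lambda$ with $\|T\|^2\le\lambda<1$. Let
$\mathcal K=\mathbb C^M\oplus\mathcal H$ have an orthonormal basis $e_j$, whose
first $M$ elements are the standard basis of $\mathbb C^M$, and let $b_j$ be the
corresponding mode operators. Put $n_j=0$ for $j>M$, and let $p_j$ be the binomial
distribution with $n_j$ trials and success probability $\lambda$. For vectors
$x_1,\dots,x_M\in\mathcal K$ define
\begin{equation}\label{sigma}
\sigma=\sum_m\prod_jp_j(m_j)\,|m\rangle\langle m|,\qquad
\dot\sigma_X=\lambda^{-1/2}\sum_k[b^\dagger(x_k),\,b_k\sigma]+\hc
\end{equation}
This is Eq.~(\ref{tangent}) for a noiseless system with columns $\sqrt\lambda\,e_k$
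and derivatives $x_k$. We write $X_{jk}=\langle e_j,x_k\rangle$, with $X_{jk}=0$
for $k>M$. For each $j$ with $n_j\ge1$ we also introduce an independent random
variable
\begin{equation}\label{z}
z_j=\frac{p_j(U_j-1)}{p_j(U_j)}=\frac{1-\lambda}{\lambda}\,\frac{U_j}{n_j+1-U_j},
\qquad U_j-1\sim\mathrm{Binomial}(n_j-1,\lambda).
\end{equation}
Terms below that carry a factor $n_j=0$ are omitted.

\begin{lemma}\label{L1}
Let $W=\big(T/\sqrt\lambda,\ (1-TT^\dagger/\lambda)^{1/2}\big)$, a map from
$\mathcal K$ to $\mathcal H$ with $WW^\dagger=1$. If $\dot t_k=Wx_k+R\xi_k$ for
all $k$, then
\begin{equation}\label{reduction}
Q(\rho_n,\dot\rho_n)\le Q(\sigma,\dot\sigma_X)
+4\sum_kn_k\|\xi_k\|^2\,\E\frac1{1+z_k}.
\end{equation}
\end{lemma}

\textbf{Proof.}~~Since $We_k=t_k/\sqrt\lambda$, Eqs.~(\ref{channel}) and
(\ref{rules}) give $\rho_n=\mathcal N\Lambda_W(\sigma)$ and
$\Lambda_T(c_k|n\rangle\langle n|)=\lambda^{-1/2}\Lambda_W(b_k\sigma)$. Gaussian
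integration by parts gives
\begin{equation}
\E_\zeta\,\langle\zeta,\xi\rangle\,D(R\zeta)YD(R\zeta)^\dagger
=[a^\dagger(R\xi),\mathcal N(Y)].
\end{equation}
Define $\tau_\zeta=\lambda^{-1/2}\sum_k\langle\zeta,\xi_k\rangle\,b_k\sigma+\hc$
It follows that $(\rho_n,\dot\rho_n)$ is obtained from the pair
$(\sigma,\dot\sigma_X+\tau_\zeta)$ by applying $\Lambda_W$, displacing by
$R\zeta$, and averaging over $\zeta$. By monotonicity and convexity,
$Q(\rho_n,\dot\rho_n)\le\E_\zeta\,Q(\sigma,\dot\sigma_X+\tau_\zeta)$.

The operator $\dot\sigma_X$ conserves the photon number, while $\tau_\zeta$
changes it by one. They occupy different matrix elements in Eq.~(\ref{Q}), so
their contributions add. Using $u\,p_k(u)=\lambda n_k\Pr(U_k=u)$, we get
\begin{equation}
Q(\sigma,\tau_\zeta)=\frac4\lambda\sum_k|\langle\zeta,\xi_k\rangle|^2
\sum_{u=1}^{n_k}\frac{u\,p_k(u)^2}{p_k(u)+p_k(u-1)}
=4\sum_k|\langle\zeta,\xi_k\rangle|^2\,n_k\,\E\frac1{1+z_k}.
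\end{equation}
Averaging over $\zeta$ gives Eq.~(\ref{reduction}).~$\blacksquare$

This lemma combines three known devices. Uniform loss is moved to the input, as in
the study of lossy boson sampling~\cite{GRS}. The true model is simulated by a
simpler one, as in noisy metrology~\cite{DKG}. The signal is shared between the
state and the noise, as in Stam's inequality and its quantum
version~\cite{Stam,KS}. The new ingredients are the next two lemmas. The first
solves the uniform model exactly, and shows that the sources affect each other
only in pairs.

\begin{lemma}\label{L2}
For every $0<\lambda<1$, every $n$ and every $X$,
\begin{equation}\label{exact}
Q(\sigma,\dot\sigma_X)
=4\sum_kn_k\Big[\frac{(\re X_{kk})^2}{1-\lambda}+\sum_{j\neq k}|X_{jk}|^2\Big]
-4\lambda\sum_{j<k}n_jn_k\,\mathcal D_{jk},
\end{equation}
where, with $g=X_{jk}$, $h=\overline{X_{kj}}$, $z=z_j$ and $w=z_k$,
\begin{equation}\label{D}
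\mathcal D_{jk}=\E\Big[(z-1)|g|^2+(w-1)|h|^2-\frac{|(z-1)g+(w-1)h|^2}{z+w}\Big].
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{AppA}. The first sum in Eq.~(\ref{exact}) is what
the photons would give if they were sent separately. The second sum is the whole
effect of sending them together. Its sign depends on the loss.

\begin{lemma}\label{L3}
(a) For $\lambda=2/5$ and all $n_j,n_k\ge1$, we have $\mathcal D_{jk}>0$ unless
$g=h=0$, and $\E[1/(1+z_k)]<1/2$.
(b) For $\lambda=1/2$, we have $\mathcal D_{jk}=0$ whenever $n_j=1$ or $n_k=1$,
and $\E[1/(1+z_k)]=1/2$ for all $n_k\ge1$.
\end{lemma}

The proof is in Appendix~\ref{AppB}. Two values of $\lambda$ are enough, because
Lemma~\ref{L1} lets us use any $\lambda\ge\|T\|^2$.

\textit{Upper bound on the quantum Fisher information.} To each source we assign
the quantity
\begin{equation}\label{J}
J_k=4\min_{\varphi\in\mathbb R}\big\langle\dot t_k+i\varphi t_k,\
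G_k^{-1}(\dot t_k+i\varphi t_k)\big\rangle,\qquad
G_k=1+2B-t_kt_k^\dagger ,
\end{equation}
which makes no reference to the other sources. For $B=0$ it is the quantum Fisher
information of one photon emitted by source $k$.

\begin{theorem}\label{T1}
Consider any protocol with mutually incoherent sources. Suppose that at the true
value of $\theta$ either
\begin{itemize}
\item[(i)] $\|T\|^2\le2/5$, or
\item[(ii)] $\|T\|^2\le1/2$, and in each frame at most one source emits more than
one photon.
\end{itemize}
Then
\begin{equation}\label{main}
\QFI_\theta\le\sum_{k=1}^MN_kJ_k .
\end{equation}
For several parameters, Eq.~(\ref{main}) holds as an inequality between matrices.
\end{theorem}

\textbf{Proof.}~~Take $\lambda=2/5$ in case (i) and $\lambda=1/2$ in case (ii). We
begin with one frame and a Fock state $|n\rangle$. The image does not change if
$t_k$ is multiplied by a $\theta$-dependent phase. We may therefore replace
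$\dot t_k$ by $\dot t_k+i\varphi_kt_k$, where $\varphi_k$ is the minimizer in
Eq.~(\ref{J}). Put
\begin{equation}\label{choice}
y_k=G_k^{-1}(\dot t_k+i\varphi_kt_k),\qquad
x_k=(1-\lambda e_ke_k^\dagger)W^\dagger y_k,\qquad
\xi_k=2Ry_k .
\end{equation}
Since $W(1-\lambda e_ke_k^\dagger)W^\dagger=1-t_kt_k^\dagger$, we have
$Wx_k+R\xi_k=G_ky_k$, so Lemma~\ref{L1} applies. The bracket in
Eq.~(\ref{exact}) is at most
\begin{equation}
\langle x_k,(1-\lambda e_ke_k^\dagger)^{-1}x_k\rangle
=\langle y_k,(1-t_kt_k^\dagger)y_k\rangle .
\end{equation}
By Lemma~\ref{L3}, the pair terms are non-negative and
$\|\xi_k\|^2\,\E[1/(1+z_k)]\le2\langle y_k,By_k\rangle$. Adding the two
contributions and using $4\langle y_k,G_ky_k\rangle=J_k$, we obtain
\begin{equation}\label{Fock}
Q(\rho_n,\dot\rho_n)\le\sum_kn_kJ_k-4\lambda\sum_{j<k}n_jn_k\mathcal D_{jk}
\le\sum_kn_kJ_k .
\end{equation}

Now consider a frame of a general protocol, with input as in
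Eq.~(\ref{incoherent}). Giving the observer a copy of $n$ cannot decrease the
information. The state after the frame is then
$\sum_n|n\rangle\langle n|\otimes\omega_n\otimes\rho_n$. (Its derivative may be
taken term by term, since Eq.~(\ref{tangent}) gives
$\|\dot\rho_n\|_1=O(\sum_kn_k)$.) By additivity in each block, its quantum Fisher
information exceeds that of the input by
$\sum_n(\Tr\omega_n)\,Q(\rho_n,\dot\rho_n)$. The operations between frames add no
information. Summing Eq.~(\ref{Fock}) over the frames gives Eq.~(\ref{main}).

Finally, $J_k$ is a real quadratic form in $\dot t_k$. Applying the result along
every direction in parameter space gives the matrix inequality.~$\blacksquare$

The proof also shows when simultaneous emission is harmful. From
Eq.~(\ref{choice}), $X_{jk}=\langle t_j,y_k\rangle/\sqrt\lambda$ for distinct
sources $j$ and $k$. In case (i), the bound is therefore strict whenever two
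sources with $\langle t_j,y_k\rangle\ne0$ emit in the same frame with positive
probability.

\textit{Achievability: optimal states.} The bound is reached by letting one source
emit at a time. Choose an integer $n\ge\sum_kN_k$. With probability $N_k/n$, let
source $k$ emit $n$ photons while the others stay dark. With the remaining
probability, emit nothing. The observer records the choice.

\begin{theorem}\label{T2}
For $B=0$ this protocol has $\QFI_\theta=\sum_kN_kJ_k$. For general $B$ it has
$\QFI_\theta\ge\sum_kN_kJ_k-O(1/n)$. Hence, under the hypotheses of
Theorem~\ref{T1}, $\sum_kN_kJ_k$ is the supremum of the quantum Fisher information
over all incoherent protocols with the given mean photon numbers.
\end{theorem}

\textbf{Proof.}~~Let one source emit $n$ photons, and drop its index. Stationarity
in $\varphi$ in Eq.~(\ref{J}) says that $\langle t,y\rangle$ is real. Hence
\begin{equation}\label{H}
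H=\frac{yt^\dagger+ty^\dagger}{\|t\|^2}-\frac{\langle t,y\rangle}{\|t\|^4}\,tt^\dagger
\end{equation}
is Hermitian and satisfies $Ht=y$. Measure $L=\sum_{ij}H_{ij}a_i^\dagger a_j$,
keeping $H$ fixed as $\theta$ varies. Its mean is
$n\langle t,Ht\rangle+\Tr HB$, which has derivative
$2n\re\langle\dot t,y\rangle=nJ/2$.

The image field is the sum of an attenuated Fock state and an independent Gaussian
variable. The normally ordered second moment is therefore
\begin{equation}
\langle:\!L^2\!:\rangle=n(n-1)\langle t,y\rangle^2+2n\langle t,y\rangle\Tr HB
+2n\langle y,By\rangle+(\Tr HB)^2+\Tr HBHB .
\end{equation}
Also $\langle L^2\rangle-\langle:\!L^2\!:\rangle=n\|y\|^2+\Tr H^2B$. Thus
\begin{equation}
\mathrm{Var}\,L=n\langle y,Gy\rangle+C=\frac{nJ}4+C,\qquad C=\Tr[HBH(1+B)].
\end{equation}
The variational formula in Eq.~(\ref{Q}) gives $Q\ge(nJ/2)^2/\mathrm{Var}\,L\ge nJ-4C$.
Averaging over the recorded choice yields
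$\QFI_\theta\ge\sum_kN_k(J_k-4C_k/n)$. For $B=0$ every $C_k$ vanishes, and the
reverse inequality is Theorem~\ref{T1}.~$\blacksquare$

The protocol does not depend on the parameter, so it reaches the bound in all
directions of parameter space together. Switching emitters on one at a time is the
principle of localization microscopy~\cite{Betzig,Rust}. Theorems~\ref{T1} and
\ref{T2} show that, per emitted photon, no other use of incoherent light does
better.

\textit{Ultimate quantum Fisher information.} We return to the two sources of
Ref.~\cite{LP}, with $t_{1,2}(x)=\sqrt\eta\,\psi(x\pm s/2)$, real $\psi$, and a
uniform background. Here $\|T\|^2=\eta(1+|\delta|)$, so condition (i) holds at
every separation if $\eta\le1/5$. This includes the far-field regime $\eta\ll1$.
Since $\langle t_k,\dot t_k\rangle=0$ and $\|\dot t_k\|^2=\eta\Delta k^2/4$, a
total of $2N$ mean photons gives
\begin{equation}\label{two}
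\sup_{\rm incoherent}\QFI_s=\frac{2\eta N\,\Delta k^2}{1+2n_B}.
\end{equation}
Moreover $\langle t_1,y_2\rangle$ is proportional to $\gamma$. Wherever the
overlap varies with $s$, simultaneous emission is therefore strictly suboptimal.

We can compare Eq.~(\ref{two}) with Eq.~(\ref{LP}). The state-independent form of
that bound tends to $4\eta N\Delta k^2$ as $s\to0$, twice the noiseless value of
Eq.~(\ref{two}). Incoherent sources have $N_+=N_-=N$, for which its
state-dependent form reads
\begin{equation}\label{LPinc}
\QFI_s\le2\eta N\Delta k^2+\eta^2N\gamma^2\Big(\frac1{\ell_+}+\frac1{\ell_-}\Big),
\qquad \ell_\pm=1-\eta(1\pm\delta).
\end{equation}
Our result removes the second term, which is of relative order $\eta$, and divides
the first by $1+2n_B$. No argument based only on first-order coherence can remove
that term. Indeed, the state with $N$ photons in each of the symmetric and
antisymmetric modes has $\langle c_1^\dagger c_2\rangle=0$ and saturates
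Eq.~(\ref{LPinc})~\cite{LP}.

For thermal sources, background light makes the information vanish as
$s\to0$~\cite{Lupo20,Oh}. Equation~(\ref{two}) shows that the optimum over
incoherent sources, with recorded switching allowed, loses only a factor that is
independent of $s$. Without background the record is not needed
(Appendix~\ref{AppC}). For $M$ sources with unknown positions, the same
calculation gives the optimal Fisher matrix
$\mathrm{diag}(N_1,\dots,N_M)\,4\eta\Delta k^2/(1+2n_B)$, however closely the
sources are packed, as long as $\|T\|^2\le2/5$.

\textit{Optimal measurements.} The matrix $H$ in Eq.~(\ref{H}) has rank at most
two. For a single parameter, it is therefore enough to count photons in two modes
in each frame. For the displacement of a real point spread function these modes
are $(\psi\pm\psi'/\Delta k)/\sqrt2$, centered on the active source. As usual in
local estimation, the measurement is tuned to the working point.

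\textit{Transmissivity threshold.} Theorem~\ref{T1} needs an assumption on the
loss. Let $\lambda_*$ be the supremum of the values $\lambda$ such that
Eq.~(\ref{main}) holds for all incoherent sources and all systems with
$\|T\|^2\le\lambda$.

\begin{theorem}\label{T3}
We have $2/5\le\lambda_*<1/2$. If the sources emit at most one photon each per
frame, the corresponding threshold is exactly $1/2$.
\end{theorem}

\textbf{Proof.}~~The lower bounds are Theorem~\ref{T1}. For the upper bounds we
set $B=0$.

Take $M=2$, $t_1=\sqrt\lambda\,e_1+\theta e_2$ and
$t_2=\sqrt\lambda\,e_2+\theta e_1$ at $\theta=0$. Then $J_1=J_2=4$, and
Lemma~\ref{L2} gives the exact information, with $g=h=1$ and
$\mathcal D_{12}=2-4\,\E[1/(z+w)]$. For $n=(2,2)$ and $\lambda=1/2$, each of $z$
and $w$ equals $1/2$ or $2$ with equal probability. Hence $\mathcal D_{12}=-1/20$
and $Q=82/5>16$. By continuity the violation persists for $\lambda$ slightly below
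$1/2$.

For single photons we use the two-source imaging model. In Appendix~\ref{AppC} we
show that the state $|1,1\rangle$ has
\begin{equation}\label{HOM}
\QFI_s=2\eta\Delta k^2+\eta^2\gamma^2
\Big[\frac1{\ell_+}+\frac1{\ell_-}-\frac{2(\ell_++\ell_-)^2}{\ell_+^2+\ell_-^2}\Big].
\end{equation}
As $\delta\to0$, the bracket tends to $(4\eta-2)/(1-\eta)$. Given $\lambda>1/2$,
choose $1/2<\eta<\lambda$, a Gaussian $\psi$, and $s$ large. Then
$\|T\|^2\le\lambda$ and $\gamma\neq0$, and Eq.~(\ref{HOM}) exceeds
$2\eta\Delta k^2$.~$\blacksquare$

The violation can be large. At $\eta=1/2$ and $s\to0$ we have
$\gamma^2/(1-\delta)\to2\Delta k^2$, so Eq.~(\ref{HOM}) tends to $2\Delta k^2$.
This is twice the value in Eq.~(\ref{two}), and it equals the bound of
Eq.~(\ref{LP}) for arbitrary states. At this extreme point, two independent single
photons do as well as any entangled source.

\textit{Conclusions.} We have obtained the exact limit to the precision of linear
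imaging with mutually incoherent sources, optimized over their photon statistics,
for any number of sources and with Gaussian background light. When the system
transmits at most $2/5$ of every mode, neither multiphoton interference nor
heralding nor feedback gives more information per photon than observing the
sources separately. Antibunching can still improve a given instrument or a given
thermal source, but it cannot raise this limit. To exceed it in the far field, one
needs phase correlations, either between the sources or with the observer.

Our bound does not alter Eq.~(\ref{LP}) for mutually coherent sources, where that
equation is tight. We have not determined the exact value of $\lambda_*$. By
Lemmas~\ref{L1} and \ref{L2}, its noiseless version is fixed by the sign of the
two-mode quantity in Eq.~(\ref{D}). The optimum for general statistics above the
threshold, and for partially dephased sources, also remains open.

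\appendix

\section{Quantum Fisher information for Fock states under uniform loss}\label{AppA}

Here we prove Lemma~\ref{L2}. Equation~(\ref{sigma}) reads
\begin{equation}
\dot\sigma_X=\lambda^{-1/2}\sum_{j,k}X_{jk}\,
(b_j^\dagger b_k\sigma-b_k\sigma b_j^\dagger)+\hc
\end{equation}
The terms with $j=k$ are diagonal in the Fock basis. The terms belonging to a pair
$j<k$ connect $|m+e_j\rangle$ with $|m+e_k\rangle$. All these sets of matrix
elements are disjoint, so their contributions to Eq.~(\ref{Q}) add.

For the diagonal part we use
$(m_k+1)p_k(m_k+1)=\frac{\lambda}{1-\lambda}(n_k-m_k)p_k(m_k)$, which gives
\begin{equation}
\langle m|\dot\sigma_X|m\rangle=\langle m|\sigma|m\rangle
\sum_k\frac{2\re X_{kk}}{\sqrt\lambda}\,\frac{m_k-\lambda n_k}{1-\lambda}.
\end{equation}
The $m_k$ are independent, with mean $\lambda n_k$ and variance
$\lambda(1-\lambda)n_k$. This part therefore contributes
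$4\sum_kn_k(\re X_{kk})^2/(1-\lambda)$.

Now fix $j<k$. Write $p=p_j$, $q=p_k$, $u=m_j+1$, $v=m_k+1$,
$\Delta p(u)=p(u-1)-p(u)$, and similarly $\Delta q(v)$. The probabilities of the
other modes are a common factor that sums to one, and we omit them. Then
\begin{equation}
\langle m+e_j|\dot\sigma_X|m+e_k\rangle
=\sqrt{uv/\lambda}\,\big[g\,q(v)\Delta p(u)+h\,p(u)\Delta q(v)\big].
\end{equation}
The two eigenvalues of $\sigma$ involved are $p(u)q(v-1)$ and $p(u-1)q(v)$. The
pair contributes $4S$, where
\begin{equation}\label{S}
S=\sum_{u,v\ge1}\frac{uv}\lambda\,
\frac{|g\,q(v)\Delta p(u)+h\,p(u)\Delta q(v)|^2}{p(u)q(v-1)+p(u-1)q(v)},
\end{equation}
and terms with zero denominator are omitted. Since $\sum_uu\Delta p(u)=1$ and
$\sum_vvq(v)=\lambda n_k$, and likewise with the modes exchanged, we also have
\begin{equation}\label{S0}
n_k|g|^2+n_j|h|^2=\sum_{u,v\ge1}\frac{uv}\lambda\,
\big[|g|^2q(v)\Delta p(u)+|h|^2p(u)\Delta q(v)\big].
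\end{equation}

If $p(u)=0$, the summands of Eqs.~(\ref{S}) and (\ref{S0}) both equal
$(uv/\lambda)|g|^2q(v)p(u-1)$. They agree in the same way if $q(v)=0$. The
difference of the two sums thus comes only from $1\le u\le n_j$ and
$1\le v\le n_k$. In that range $\Delta p=(z-1)p$ and $\Delta q=(w-1)q$, and the
denominator is $(z+w)pq$. Finally,
$u\,p(u)\,v\,q(v)=\lambda^2n_jn_k\Pr(U_j=u,U_k=v)$. Therefore
\begin{equation}
S=n_k|g|^2+n_j|h|^2-\lambda n_jn_k\mathcal D_{jk}.
\end{equation}
Summing over the pairs gives Eq.~(\ref{exact}).~$\blacksquare$

\section{Sign of the pair terms}\label{AppB}

Here we prove Lemma~\ref{L3}. Expanding Eq.~(\ref{D}) gives
\begin{equation}\label{Dform}
\mathcal D_{jk}=\E\,\frac{(z-1)(w+1)|g|^2+(w-1)(z+1)|h|^2
-2(z-1)(w-1)\re(g\bar h)}{z+w}.
\end{equation}

Part (b) follows from a symmetry. At $\lambda=1/2$, the map $U_k\mapsto n_k+1-U_k$
preserves the distribution and sends $w$ to $1/w$. Hence $\E[(w-1)/(w+1)]=0$, which
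is the same as $\E[1/(1+w)]=1/2$. If $n_j=1$, then $z=1$ and
$\mathcal D_{jk}=2|h|^2\,\E[(w-1)/(w+1)]=0$. The case $n_k=1$ is the same.

For part (a) we set $\lambda=2/5$. We first prove two inequalities for a single
source with $n\ge1$ photons. Write $\nu=n+1$, so that $z=3U/[2(\nu-U)]$ and
$\E\,r^U=r\,[(3+2r)/5]^{n-1}$. Inverse moments are computed by integrating this
generating function~\cite{CS}.

\subsection{First inequality}

We claim that
\begin{equation}\label{I1}
\E\,\frac{z-1}{z+2/3}>0 .
\end{equation}
The ratio equals $3\,[1-(6\nu/5)/(U+4\nu/5)]$, so we must show that
$\E[1/(U+4\nu/5)]<5/(6\nu)$. Let $\Gamma(r)=r^{4/5}(3+2r)/5$. This function
increases from $0$ to $1$ on $[0,1]$, and
$\Gamma'/\Gamma=6(2+3r)/[5r(3+2r)]$. Then
\begin{equation}
\E\frac1{U+4\nu/5}=\int_0^1dr\,\frac{25\,\Gamma(r)^\nu}{(3+2r)^2}
=\frac5{6\nu}\int_0^1dr\,\frac{d\,\Gamma^\nu}{dr}\,\frac{25r}{(2+3r)(3+2r)}.
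\end{equation}
Since $(2+3r)(3+2r)=25r+6(1-r)^2$, the last factor is below one for $r<1$. This
proves Eq.~(\ref{I1}).

\subsection{Second inequality}

We claim that
\begin{equation}\label{I2}
\E\,\frac{z-2/3}{z(1+z)}=\frac53\,\E\frac1{1+z}-\frac23\,\E\frac1z>0 .
\end{equation}
From $\E[1/U]=5\,[1-(3/5)^n]/(2n)$ we obtain
\begin{equation}
\E\frac1z=1+\frac{5\,[1-\nu(3/5)^n]}{3n}.
\end{equation}
Next put $Z=5U-2\nu$. It satisfies $\E Z=1$, $\E Z^2=6n-5$ and
$0<Z+12\nu\le15\nu$. We have
\begin{equation}
1-\frac2{1+z}=\frac{5Z}{Z+12\nu}
=\frac{5Z}{12\nu}-\frac{5Z^2}{12\nu(Z+12\nu)}
\le\frac{5Z}{12\nu}-\frac{Z^2}{36\nu^2},
\end{equation}
and the right-hand side has mean $(9n+20)/(36\nu^2)$. The expectation in
Eq.~(\ref{I2}) is therefore at least $(1-\epsilon_n)/6$, where
\begin{equation}
\epsilon_n=\frac{5(9n+20)}{36(n+1)^2}+\frac{20\,[1-(n+1)(3/5)^n]}{3n}.
\end{equation}
The first term decreases with $n$, so for $n\ge8$ we have
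$\epsilon_n\le460/2916+20/24<1$. For smaller $n$, substitution gives
\begin{equation}
\begin{array}{c|ccccccc}
n&1&2&3&4&5&6&7\\ \hline
\epsilon_n<{}&0&0.33&0.72&0.90&0.97&0.96&0.92
\end{array}
\end{equation}
This proves Eq.~(\ref{I2}).

\subsection{Two sources}

We use the algebraic identity
\begin{equation}\label{id}
\frac{z-1}{z+w}=\frac{5}{3(1+w)}\cdot\frac{z-1}{z+2/3}
+\frac{(z-1)^2}{z+2/3}\cdot\frac{w-2/3}{(1+w)(z+w)} .
\end{equation}
Setting $w=1$ and using Eq.~(\ref{I1}) gives $\E[(z-1)/(z+1)]>0$, that is,
$\E[1/(1+z)]<1/2$.

Now let $z$ and $w$ be independent, and define $A_i=\E[w^i(z-1)/(z+w)]$ for
$i=0,1$. Multiply Eq.~(\ref{id}) by $w^i$ and take the expectation. The first term
has positive mean, by independence and Eq.~(\ref{I1}). In the second term fix $z$,
and let $F(w)=w^{i+1}/(z+w)$, which is positive and increasing. Then
$(w-2/3)[F(w)-F(2/3)]\ge0$, so Eq.~(\ref{I2}) gives
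\begin{equation}
\E_w\Big[\frac{w-2/3}{w(1+w)}\,F(w)\Big]\ge F(2/3)\;\E_w\frac{w-2/3}{w(1+w)}>0 .
\end{equation}
Hence $A_0>0$ and $A_1>0$. The same holds for the quantities $A_0'$ and $A_1'$
obtained by exchanging the two sources.

In Eq.~(\ref{Dform}), the coefficients of $|g|^2$ and $|h|^2$ are $A_1+A_0$ and
$A_1'+A_0'$. The coefficient of $-2\re(g\bar h)$ is $A_1-A_0=A_1'-A_0'$. Each
diagonal coefficient exceeds the modulus of the off-diagonal one, so the form is
positive definite.~$\blacksquare$

\section{Special cases: alternating sources and single-photon emitters}\label{AppC}

In this appendix $B=0$, $\psi$ is real, and $0<\eta_\pm=\eta(1\pm\delta)<1$. We
have $T^\dagger T=\eta(1+\delta\sigma_x)$ and
$T^\dagger\dot T=(\eta\gamma/2)\sigma_x$, where $\sigma_x$ is the Pauli matrix.

\subsection{Alternating sources}

For integer $2N$, take the equal mixture of $|2N,0\rangle$ and $|0,2N\rangle$,
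with no record of which was sent. The number $m$ of collected photons has mean
$2\eta N$ and a distribution independent of $s$. Given $m\ge1$, the image is an
equal mixture of the two linearly independent vectors
$\phi_k=(t_k/\sqrt\eta)^{\otimes m}$. The matrix $\langle\phi_j,\dot\phi_k\rangle$
is real and symmetric, so there is a Hermitian $L$ with $L\phi_k=2\dot\phi_k$.
This $L$ is the symmetric logarithmic derivative, and
$Q=2(\|\dot\phi_1\|^2+\|\dot\phi_2\|^2)=m\Delta k^2$. Averaging over $m$ gives
$2\eta N\Delta k^2$, in agreement with Eq.~(\ref{two}).

\subsection{Two single photons}

Let $\Pi$ project onto the span of $t_1$ and $t_2$, and let $\rho$ be the image of
$|1,1\rangle$. Split $\dot T=\Pi\dot T+(1-\Pi)\dot T$. The second part of the
derivative moves one photon out of this span and the first part does not, so their
contributions to Eq.~(\ref{Q}) add.

Let $\tilde t_k$ be the basis dual to $t_k$. By Eq.~(\ref{channel}),
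$\Lambda_T(c_k|n\rangle\langle n|)=a(\tilde t_k)\rho$. The second part of
$\dot\rho$ is then $K\rho+\rho K^\dagger$, where
$K=\sum_ka^\dagger\big((1-\Pi)\dot t_k\big)\,a(\tilde t_k)$ maps the support of
$\rho$ into its kernel. With $\kappa=\eta\gamma$, it contributes
\begin{equation}\label{out}
4\Tr K\rho K^\dagger=4\sum_k\|(1-\Pi)\dot t_k\|^2
=2\eta\Delta k^2-\kappa^2\Big(\frac1{\eta_+}+\frac1{\eta_-}\Big).
\end{equation}

The first part changes the transmissivities of the symmetric and antisymmetric
modes at the rates $\dot\eta_\pm=\pm\kappa$, leaving the modes fixed. In these
modes the input is $(|2,0\rangle-|0,2\rangle)/\sqrt2$. The image consists of
orthogonal blocks, which we list with their contributions.
\begin{itemize}
\item The vacuum has weight $(\ell_+^2+\ell_-^2)/2$ and contributes
$2\kappa^2(\ell_+-\ell_-)^2/(\ell_+^2+\ell_-^2)$.
\item One photon in mode $\pm$ has weight $\eta_\pm\ell_\pm$ and contributes
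$\kappa^2(1/\ell_\pm+1/\eta_\pm-4)$.
\item The two-photon block is the unnormalized vector
$(\eta_+|2,0\rangle-\eta_-|0,2\rangle)/\sqrt2$ and contributes $4\kappa^2$.
\end{itemize}
Adding these terms to Eq.~(\ref{out}) gives Eq.~(\ref{HOM}).

\end{document}
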